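\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue,linktocpage]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\arabic*.}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
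\newcommand{\cW}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\onevar}{1\text{-var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{C_{\mathrm{path}}}
\newcommand{\Cm}{C_{\mathrm{Mar}}}

\title{Sharp adapted transport inequalities for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Lim proved that the law of an SDE with $K$-Lipschitz coefficients and bounded diffusion coefficient satisfies an adapted quadratic transport cost inequality (AQTCI) for the semimartingale adapted Wasserstein distance, with a constant of order $e^{32K^2}$. We determine the best dimension-free constant exactly for Markovian coefficients, and up to an absolute factor for path-dependent ones. In the latter case the number $32$ is replaced by the optimal $\theta^2/2=2.1328\ldots$, where $\theta\tanh\theta=2$. We also replace the hypotheses by necessary and sufficient conditions. For Lipschitz coefficients, the AQTCI holds if and only if the quadratic variation is bounded, and a strictly stronger condition characterizes dimension-free tensorization. For bounded, uniformly elliptic, time-homogeneous equations, Lipschitz continuity can be weakened to a Kato condition on the derivatives of the coefficients. In dimension one this condition is also necessary.
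\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the following inequality of \citet[Theorem 3.2]{BL}:
\begin{equation}\label{eqn:BL}
\AW_{sm}^2(\bbP,\mu^{\sigma,b})\le 4\Vert\sigma\Vert_{\op,\infty}^2\,e^{32K^2}\,\cH(\bbP|\mu^{\sigma,b})\quad\text{for all probability measures }\bbP.
\end{equation}
Here $\cH$ is the relative entropy and $\mu^{\sigma,b}$ is the law of the solution to the stochastic differential equation (SDE)
\begin{equation}\label{eqn:sde}
dX_t=b(t,X)\,dt+\sigma(t,X)\,dW_t,\qquad X_0=0,\quad t\in[0,1].
\end{equation}
The coefficients are $K$-Lipschitz for the uniform norm, and $\Vert\sigma\Vert_{\op,\infty}:=\sup_{t,\omega}|\sigma(t,\omega)|_{\op}$ is finite. The distance $\AW_{sm}$, due to \citet{BBBE}, compares the drifts of two semimartingales in total variation and their martingale parts in quadratic variation, along a bicausal coupling. An inequality of the form \eqref{eqn:BL} is called a semimartingale adapted quadratic transport cost inequality (AQTCI).

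Quadratic transport inequalities go back to \citet{Tal}. For the classical Wasserstein distance they were extended to diffusions by \citet{DGW}, \citet{Pal} and \citet{Ust}, and irregular coefficients are treated by \citet{BT}, \citet{BMT} and \citet{SYZ}. Adapted versions are known in discrete time \citep{BBLZ}, for Wiener measure \citep{Las} and for Brownian motion on Carnot groups \citep{FKLLR}. Inequality \eqref{eqn:BL} implies both the classical and the adapted inequality for the uniform norm. Unlike these, it also controls stochastic integrals. We know of no other general result of this kind for $\AW_{sm}$.

We address the three questions that \eqref{eqn:BL} raises: how large the constant really is, how large $\sigma$ may be, and how irregular $b$ and $\sigma$ may be.

\subsection{Contributions}

\subsubsection*{Optimal constants}
Let $b$ be $K$-Lipschitz, let $\sigma$ be $L$-Lipschitz, and normalize $\Vert\sigma\Vert_{\op,\infty}\le1$. Put $\fe(\lambda):=\int_0^1e^{\lambda t}dt$.
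\begin{enumerate}
\item (Markovian coefficients) The best constant valid in all dimensions is twice the norm of an explicit quadratic form on $L^2([0,1])$. It lies between $\fe(2K+L^2)$ and $2\fe(2K+L^2)$ (Theorem \ref{thm:markov}).
\item (Path-dependent coefficients) The best constant lies between $\fe(\lambda_*)/51$ and $15\,\fe(\lambda_*)$, where $\lambda_*(K,L)$ is the root of an elementary equation (Theorem \ref{thm:path}). Under the hypotheses of \eqref{eqn:BL} it is therefore
\[
\exp\Big(\frac{\theta^2}{2}K^2+O(K)\Big)\quad\text{as }K\to\infty,\qquad\text{where }\theta\tanh\theta=2,\quad\frac{\theta^2}2=2.1328\ldots
\]
\end{enumerate}

\subsubsection*{Necessary and sufficient conditions}
Every semimartingale law satisfying the AQTCI has bounded quadratic variation, with a sharp bound (Theorem \ref{thm:qv}). For Lipschitz, possibly path-dependent coefficients we deduce in Corollary \ref{cor:iff} that
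\begin{align*}
\text{the AQTCI holds}&\iff\Big\Vert\int_0^1|\sigma(t,X)|_{\op}^2\,dt\Big\Vert_{L^\infty}<\infty,\\
\text{it tensorizes with a dimension-free constant}&\iff\int_0^1\big\Vert|\sigma(t,X)|_{\op}\big\Vert_{L^\infty}^2\,dt<\infty.
\end{align*}
Tensorization was previously known for Markovian coefficients with bounded $\sigma$ \citep[Corollary 3.2]{BL}. The two conditions differ. Hence the semimartingale AQTCI, unlike Talagrand's inequality, does not tensorize in general.

\subsubsection*{Irregular coefficients}
For bounded, uniformly elliptic, time-homogeneous coefficients, the AQTCI holds whenever the measure $|Db|+|\nabla\sigma|^2dx$ is of Kato class (Theorem \ref{thm:kato}). This allows discontinuous drifts. In dimension one the converse is true (Theorem \ref{thm:scalar}):
\[
\text{the AQTCI holds}\iff\sup_{x\in\R}\Big(|Db|([x,x+1])+\int_x^{x+1}|\sigma'(y)|^2dy\Big)<\infty.
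\]

Two questions remain open. We do not find the exact constant in the path-dependent class, and we do not characterize the admissible regularity in dimensions greater than one.

\subsubsection*{Outline}
Section \ref{sec:prelim} fixes notation and recalls the synchronous coupling. Sections \ref{sec:const}, \ref{sec:iff} and \ref{sec:rough} treat the three groups of results in turn. Appendix \ref{sec:app} contains three supporting lemmas. All upper bounds use the synchronous coupling, as in \citet{DGW} and \citet{BL}. The lower bounds of Sections \ref{sec:const} and \ref{sec:rough} come from linearizing the inequality, an idea familiar from \citet{OV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_{\op}$ for the operator norm, and $\Vert\xi\Vert_2:=(\E|\xi|^2)^{1/2}$. Let $\cW^n$ be the space of continuous paths $\omega:[0,1]\to\R^n$ with $\omega_0=0$, and let $\omega^*_t:=\sup_{s\le t}|\omega_s|$. Filtrations are right-continuous and completed. The coefficients $b$ and $\sigma$ are progressively measurable, with values in $\R^n$ and $\R^{n\times n}$. We use the sawtooth function $d_\epsilon(x):=\dist(x,2\epsilon\mathbb Z)\in[0,\epsilon]$.

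The set $\SM_2$ consists of the laws on $\cW^n$ under which the canonical process is a semimartingale $V+M$ with absolutely continuous characteristics and $\E(|V|_{\onevar}^2+\tr[M]_1)<\infty$.

\subsection{Adapted Wasserstein distances}
A coupling $\pi$ of two processes $X\sim\bbP$ and $Y\sim\bbQ$ is \emph{bicausal} if, for each $t$, $\cF^X_t$ and $\cF^Y_1$ are conditionally independent given $\cF^Y_t$, and likewise with $X$ and $Y$ exchanged. If $\bbP,\bbQ\in\SM_2$, then $\Delta:=X-Y$ is a semimartingale $V^\Delta+M^\Delta$ in the joint filtration. We put
\[
\Phi(\pi):=\E\big(|V^\Delta|_{\onevar}^2+\tr[M^\Delta]_1\big),\qquad \AW_{sm}^2(\bbP,\bbQ):=\inf_{\pi\text{ bicausal}}\Phi(\pi).
\]
The distance is infinite if one of the laws is not in $\SM_2$. By Doob's inequality,
\begin{equation}\label{eqn:doob}
\E(\Delta_1^*)^2\le5\,\Phi(\pi).
\end{equation}

\begin{defn}
For $\bbQ\in\SM_2$, let $C(\bbQ)\in[0,\infty]$ be the least $C$ such that $\AW_{sm}^2(\bbP,\bbQ)\le C\,\cH(\bbP|\bbQ)$ whenever $\cH(\bbP|\bbQ)<\infty$. We say that $\bbQ$ satisfies the AQTCI if $C(\bbQ)<\infty$.
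\end{defn}

\subsection{The synchronous coupling}
Suppose that \eqref{eqn:sde} has a unique weak solution $\bbQ=\mu^{\sigma,b}$ and that $\cH(\bbP|\bbQ)<\infty$. We use two known facts. First, by \citet{Leo}, in the form of \citet[Lemma A.1]{BL}, a process $X\sim\bbP$ satisfies
\begin{equation}\label{eqn:girsanov}
dX_t=\big(b(t,X)+\sigma(t,X)u_t\big)dt+\sigma(t,X)\,dW_t,\qquad\E\int_0^1|u_t|^2dt=2\cH(\bbP|\bbQ),
\end{equation}
where $u$ is $\cF^X$-progressive and $W$ is a Brownian motion on an extension of the space. Second, a coupling of $\bbP$ and $\bbQ$ is bicausal if and only if both processes keep their semimartingale decompositions in the joint filtration \citep[Theorem 3.1]{BL}.

In particular, if $Y$ solves \eqref{eqn:sde} with the same $W$, then $(X,Y)$ is bicausal. We call this the \emph{synchronous coupling}, and write
\[
\beta_t:=b(t,X)-b(t,Y),\quad\gamma_t:=\sigma(t,X)-\sigma(t,Y),\quad v_t:=\sigma(t,X)u_t,\quad w(t):=\Vert v_t\Vert_2.
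\]
Then $d\Delta=(\beta+v)dt+\gamma\,dW$, and Minkowski's inequality gives
\begin{equation}\label{eqn:cost}
\Phi=\E\Big(\int_0^1|\beta_t+v_t|dt\Big)^2+\E\int_0^1|\gamma_t|^2dt\le\Big(\int_0^1\big(\Vert\beta_t\Vert_2+w(t)\big)dt\Big)^2+\int_0^1\Vert\gamma_t\Vert_2^2\,dt.
\end{equation}

\section{Optimal constants for Lipschitz coefficients}\label{sec:const}

\begin{asmp}\label{asmp:lip}
We have $\int_0^1(|b(t,0)|+|\sigma(t,0)|^2)dt<\infty$ and, for all $t,\omega,\omega'$,
\[
|b(t,\omega)-b(t,\omega')|\le K(\omega-\omega')_t^*,\qquad|\sigma(t,\omega)-\sigma(t,\omega')|\le L(\omega-\omega')_t^*.
\]
\end{asmp}

By progressive measurability, one may equivalently write $(\omega-\omega')^*_1$ on the right. So $K=L$ is the Lipschitz condition of \eqref{eqn:BL}. Under Assumption \ref{asmp:lip}, the SDE has a unique strong solution and $\mu^{\sigma,b}\in\SM_2$. Localization, Doob's inequality and Gronwall's lemma give, for the synchronous coupling,
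\begin{equation}\label{eqn:crude}
\E(\Delta^*_1)^2+\Phi\le c(K,L)\,\E\Big(\int_0^1|v_t|dt\Big)^2.
\end{equation}
If the right side is finite, then $\bbP\in\SM_2$.

Let $\Cp(K,L)$ be the supremum of $C(\mu^{\sigma,b})$ over all $n$ and all coefficients that satisfy Assumption \ref{asmp:lip} and $\Vert\sigma\Vert_{\op,\infty}\le1$. Let $\Cm(K,L)$ be the same supremum over coefficients that depend only on $(t,\omega_t)$. Dilating space does not change $K$ or $L$. For general bounded $\sigma$, these constants are therefore multiplied by $\Vert\sigma\Vert^2_{\op,\infty}$.

For $\lambda\ge2K+L^2$ and $w\in L^2([0,1])$, define
\begin{equation}\label{eqn:J}
z(t):=\int_0^te^{\lambda(t-s)/2}w(s)\,ds,\qquad J_\lambda(w):=\Big(\int_0^1(Kz+w)\,dt\Big)^2+L^2\int_0^1z^2dt.
\end{equation}

\begin{lem}\label{lem:det}
Let $w\ge0$.
\begin{enumerate}
\item If $y\ge0$ is absolutely continuous and $y'\le\lambda y+2w\sqrt y$, then $\sqrt{y(t)}\le z(t)+e^{\lambda t/2}\sqrt{y(0)}$.
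\item We have $J_\lambda(w)\le z(1)^2$. If $\lambda=2K+L^2$, then also $z(1)^2\le2J_\lambda(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, differentiate $\sqrt{y+\eta}$ and let $\eta\downarrow0$. For the second, put $a(t):=\int_0^t(Kz+w)$ and $g(t):=L(\int_0^tz^2)^{1/2}$. Since $z'=\frac\lambda2z+w$, we have $a\le z$. Hence
\[
(a^2+g^2)'\le2z(Kz+w)+L^2z^2\le(z^2)',
\]
so $a^2+g^2\le z^2$. In particular $g\le z$, which gives $g'\ge L^2z/2$ almost everywhere. If $\lambda=2K+L^2$, it follows that $z'\le a'+g'$, and so $z^2\le2(a^2+g^2)$.
\end{proof}

\subsection{Markovian coefficients}

\begin{thm}\label{thm:markov}
Let $K,L\ge0$ and $\lambda=2K+L^2$. Then
\[
\Cm(K,L)=2\sup\Big\{J_\lambda(w):\int_0^1w^2dt\le1\Big\}.
\]
In particular, $\fe(\lambda)\le\Cm(K,L)\le2\fe(\lambda)$, with equality on the right if $L=0$.
\end{thm}

\begin{rmk}
The Markovian class is closed under products, and the lower bound is proved with tensor powers of scalar diffusions. So $\Cm$ is also the best constant in \citet[Corollary 3.2]{BL}, already for scalar factors.
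\end{rmk}

\begin{proof}
The last sentence follows from the formula and Lemma \ref{lem:det}. Indeed, the supremum may be restricted to $w\ge0$, the supremum of $z(1)^2$ is $\fe(\lambda)$, and $J_\lambda(w)=z(1)^2$ when $L=0$.

\emph{Upper bound.} In the synchronous coupling, $|\beta|\le K|\Delta|$ and $|\gamma|\le L|\Delta|$. By It\^o's formula, $y(t):=\E|\Delta_t|^2$ satisfies $y'\le\lambda y+2w\sqrt y$. Thus $\Vert\Delta_t\Vert_2\le z(t)$, and \eqref{eqn:cost} gives $\Phi\le J_\lambda(w)$. Finally, $\int_0^1w^2\le2\cH(\bbP|\bbQ)$.

\emph{Lower bound.} Fix $\epsilon>0$ with $L\epsilon<1$, and let $\bbQ$ be the law of the scalar equation
\[
dY_t=KY_t\,dt+\sigma(Y_t)\,dW_t,\qquad\sigma:=1-Ld_\epsilon.
\]
Then $C(\bbQ^{\otimes N})\le\Cm$ for every $N$. The right derivative $\sigma'$ satisfies $|\sigma'|=L$. Define
\[
\cE_t:=\exp\Big(\int_0^t\sigma'(Y_s)\,dW_s-L^2t\Big),\qquad\text{so that}\qquad d\cE=\cE\Big(\sigma'(Y)\,dW-\frac{L^2}2dt\Big).
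\]
The process $\cE^2$ is a martingale with mean one, and $\cE^*_1$ has moments of all orders.

Let $\psi(t,\omega)$ be bounded, progressive and uniformly Lipschitz in $\omega$. Let $\bbP_\delta$ be the law obtained by adding $\delta\psi$ to the drift. By Girsanov's theorem,
\begin{equation}\label{eqn:entdelta}
\limsup_{\delta\downarrow0}\delta^{-2}\cH(\bbP_\delta|\bbQ)\le\frac1{2(1-L\epsilon)^2}\E\int_0^1\psi(t,Y)^2dt.
\end{equation}
Put $w(t):=\E[\cE_t\psi(t,Y)]$, and define $z$ by \eqref{eqn:J}. For fixed $N$, choose bicausal couplings $\pi_\delta$ of $\bbP_\delta^{\otimes N}$ and $\bbQ^{\otimes N}$ with
\begin{equation}\label{eqn:nearopt}
\Phi(\pi_\delta)\le\Cm N\,\cH(\bbP_\delta|\bbQ)+\delta^3=O(\delta^2).
\end{equation}

Consider one coordinate, and omit its index. The Brownian motions $W'$ and $W$ driving $X$ and $Y$ remain Brownian in the joint filtration. Write $d[W,W']=\rho\,dt$, with $|\rho|\le1$. Then
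\begin{equation}\label{eqn:bracket}
d[M^\Delta]/dt=(\sigma(X)-\sigma(Y))^2+2\sigma(X)\sigma(Y)(1-\rho),
\end{equation}
so $\E\int_0^1(1-\rho)\,dt=O(\delta^2)$. Next, write $\sigma(X)-\sigma(Y)=\sigma'(Y)\Delta+r$, where
\[
|r|\le2L|\Delta|\,\mathbf 1\{|\Delta|\ge\dist(Y,\epsilon\mathbb Z)\}.
\]
The law of $Y$ is fixed, $Y$ spends no time in $\epsilon\mathbb Z$, and $\Vert\Delta_1^*\Vert_2=O(\delta)$. Hence the indicator tends to zero in measure. H\"older's inequality now gives
\begin{equation}\label{eqn:errors}
\E\int_0^1\cE_t\big(|r_t|+1-\rho_t\big)dt=o(\delta).
\end{equation}
We have $d[\cE,\Delta]=\cE\sigma'(Y)(\rho\sigma(X)-\sigma(Y))\,dt$. By the product rule and \eqref{eqn:errors}, the function $\zeta(t):=\delta^{-1}\E[\cE_t\Delta_t]$ satisfies
\[
\zeta'=K\zeta-\frac{L^2}2\zeta+L^2\zeta+w+o(1)\quad\text{in }L^1([0,1]).
\]
Thus $\zeta\to z$ uniformly, in every coordinate.

We use this to bound both parts of the cost. Since $\Vert\cE_t\Vert_2=1$,
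\[
\Vert\sigma(X_t)-\sigma(Y_t)\Vert_2\ge\E\big[\cE_t|\sigma(X_t)-\sigma(Y_t)|\big]\ge L\delta|\zeta(t)|-\E[\cE_t|r_t|].
\]
Summing \eqref{eqn:bracket} over the coordinates and using Fatou's lemma, we obtain
\[
\liminf_{\delta\downarrow0}\delta^{-2}\E\tr[M^\Delta]_1\ge NL^2\int_0^1z^2dt.
\]
For the drift, put $\kappa_N:=\E\sup_t\frac1N\sum_i(\cE^i_t)^2$. The $(\cE^i)^2$ are i.i.d.\ square-integrable martingales with mean one, so $\kappa_N\to1$ by Doob's inequality. By the Cauchy--Schwarz inequality,
\[
\sqrt{N\kappa_N}\,\big\Vert|V^\Delta|_{\onevar}\big\Vert_2\ge\Big|\sum_i\E\int_0^1\cE^i_t\big(K\Delta^i_t+\delta\psi(t,X^i)\big)dt\Big|=N\delta\Big|\int_0^1(Kz+w)\,dt\Big|+o(\delta).
\]
Combine these bounds with \eqref{eqn:entdelta} and \eqref{eqn:nearopt}. Letting $\delta\downarrow0$ and then $N\to\infty$ yields
\[
J_\lambda(w)\le\frac{\Cm}{2(1-L\epsilon)^2}\E\int_0^1\psi(t,Y)^2dt.
\]
The admissible $\psi$ are dense among the progressive processes in $L^2(dt\otimes\bbQ)$. Given $w_0\in L^2([0,1])$, let $\psi\to w_0\cE$ in this space. Then $w\to w_0$ in $L^2$ and $\E\int_0^1\psi^2\to\int_0^1w_0^2$. Letting $\epsilon\downarrow0$ gives $2J_\lambda(w_0)\le\Cm\int_0^1w_0^2$.
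\end{proof}

\subsection{Path-dependent coefficients}
We now replace $|\Delta|^2$ by a function of $\Delta$ and its running maximum. This is in the spirit of Burkholder's method for maximal inequalities; see \citet{Ose}.

\begin{defn}
A \emph{$\lambda$-profile} is a positive $f\in C^2([0,1])$ with $f(1)=1$, $f'(0)=0$, $f'(1)=2$, $0\le f'\le2f$ and
\[
\cL f(r):=Kf'(r)+\frac{L^2}2\max\Big\{f''(r),\frac{f'(r)}r\Big\}\le\lambda f(r)\qquad\text{for }0<r\le1.
\]
\end{defn}

Every profile satisfies $e^{-2}\le f(0)\le f\le1$. Taking $r=1$ shows that $\lambda\ge2K+L^2$. Let $\theta=2.0653\ldots$ solve $\theta\tanh\theta=2$. Then $\cosh(\theta r)/\cosh\theta$ is a profile for $\lambda=2K+\theta^2L^2/2$.

Given a profile, put $F(x):=f(|x|)$ and $U(x,m):=m^2F(x/m)$ for $m>0$ and $|x|\le m$. The function $F$ is $C^2$ on the closed unit ball, and its Hessian has eigenvalues $f''(r)$ and $f'(r)/r\ge0$, where $r=|x|$. Therefore
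\begin{equation}\label{eqn:ham}
\beta\cdot\nabla F(x)+\tfrac12\tr\big(\gamma^\top\nabla^2F(x)\gamma\big)\le\cL f(|x|)\qquad\text{if }|\beta|\le K,\ |\gamma|\le L.
\end{equation}
For each $x$ in the unit disc of $\R^2$, equality is attained by suitable vectors $\beta,\gamma\in\R^2$. Moreover,
\begin{equation}\label{eqn:U}
f(0)m^2\le U\le m^2,\qquad|\nabla_xU|\le2\sqrt U,\qquad\partial_mU=0\ \text{ on }\{|x|=m\}.
\end{equation}

\begin{prop}\label{prop:upper}
Suppose that Assumption \ref{asmp:lip} holds. Let $\bbQ=\mu^{\sigma,b}$ and $s(t):=\Vert|\sigma(t,\cdot)|_{\op}\Vert_{L^\infty(\bbQ)}$. For every $\lambda$-profile $f$ and every $N\ge1$,
\[
C(\bbQ^{\otimes N})\le\frac2{f(0)}\int_0^1e^{\lambda(1-t)}s(t)^2dt.
\]
\end{prop}

\begin{proof}
We may assume that $s\in L^2$. Couple $\bbP$ and $\bbQ^{\otimes N}$ synchronously. Since $\bbP\ll\bbQ^{\otimes N}$, we have $w(t)\le s(t)\Vert u_t\Vert_2$. By \eqref{eqn:crude} for the product equation, $\Delta_1^*\in L^2$.

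Let $\Delta^1,\dots,\Delta^N$ be the blocks of $\Delta$. For $\eta>0$, put $m^i_t:=\eta\vee(\Delta^i)^*_t$ and $y(t):=\E\sum_iU(\Delta_t^i,m_t^i)$. Apply It\^o's formula. The integrals against $dm^i$ vanish by \eqref{eqn:U}. The stochastic integrals are martingales, because their integrands are bounded by $2L(m_1^i)^2\in L^1$. Since $|\beta^i|\le Km^i$ and $|\gamma^i|\le Lm^i$, \eqref{eqn:ham} and \eqref{eqn:U} give $y'\le\lambda y+2w\sqrt y$.

Put $c:=f(0)^{-1/2}\ge1$. Lemma \ref{lem:det} and the limit $\eta\downarrow0$ yield $\E\sum_i((\Delta^i)_t^*)^2\le c^2z(t)^2$. By \eqref{eqn:cost} and Lemma \ref{lem:det} again,
\begin{equation}\label{eqn:refined}
\Phi\le\Big(\int_0^1(cKz+w)\,dt\Big)^2+c^2L^2\int_0^1z^2dt\le c^2z(1)^2-(c^2-1)\Big(\int_0^1w\,dt\Big)^2.
\end{equation}
Finally, $z(1)^2\le2\cH(\bbP|\bbQ^{\otimes N})\int_0^1e^{\lambda(1-t)}s(t)^2dt$ by the Cauchy--Schwarz inequality.
\end{proof}

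For $L>0$, let $\lambda_*=\lambda_*(K,L)$ be the unique $\lambda>2K+2L^2$ such that
\begin{equation}\label{eqn:lambdastar}
y_0:=\frac{2K\lambda}{\lambda L^2+2K^2}<2\qquad\text{and}\qquad\frac K\lambda+\int_{y_0}^2\frac{L^2\,dy}{2\lambda-2Ky-L^2y^2}=1.
\end{equation}
Lemma \ref{lem:profile} shows that $\lambda_*$ is well defined and that some profile satisfies $\cL f=\lambda_*f$. We set $\lambda_*(K,0):=2K$.

\begin{thm}\label{thm:path}
For all $K,L\ge0$,
\[
\frac1{51}\,\fe(\lambda_*)\le\Cp(K,L)\le15\,\fe(\lambda_*),\qquad\text{and}\qquad\frac{\theta^2}2L^2\le\lambda_*\le2K+\frac{\theta^2}2L^2.
\]
The constant $15\,\fe(\lambda_*)$ is also valid for all tensor powers of the laws in this class.
\end{thm}

\begin{rmk}
The constant in \eqref{eqn:BL} is improved for small $K$ as well. Since $z(1)\le e^{\lambda/2}\int_0^1w$, \eqref{eqn:refined} gives $\Cp\le2(1+c^2(e^\lambda-1))\le2e^{c^2\lambda}$. The $\cosh$ profile has $c^2=\cosh\theta<4.01$. Hence
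\[
\Cp(K,K)\le2\exp(8.02K+8.56K^2)<4e^{32K^2}\qquad\text{for every }K\ge0.
\]
\end{rmk}

\begin{proof}
The bounds on $\lambda_*$ are in Lemma \ref{lem:profile}. The upper bound on $\Cp$ and the last assertion follow from Proposition \ref{prop:upper}, since $2e^2<15$; for $L=0$ we use the $\cosh$ profile. If $L=0$ or $\lambda_*\le1$, the lower bound follows from Theorem \ref{thm:markov}. So let $L>0$ and $\lambda:=\lambda_*>1$. Put $t_0:=1/\lambda$ and $T:=1-t_0$, and take a profile with $\cL f=\lambda f$.

\emph{Step 1: a control problem.} Let $B$ be a scalar Brownian motion. For $\cF^B$-progressive controls $\beta,\gamma$ with values in $\R^2$ and $|\beta|\le K$, $|\gamma|\le L$, consider
\[
dR_t=m_t(\beta_t\,dt+\gamma_t\,dB_t),\qquad R_0=0,\qquad m_t:=1\vee R_t^*.
\]
We claim that
\begin{equation}\label{eqn:control}
\sup_{\beta,\gamma}\E m_T^2\ge f(0)e^{\lambda T}\ge e^{\lambda-3}.
\end{equation}
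Take controls that are constant on the intervals of a grid. At each left endpoint, choose them measurably so that equality holds in \eqref{eqn:ham} for $x=R/m$. All moments of $m_T$ are bounded uniformly in the control. As the mesh tends to zero, the oscillation of $R/m$ over a grid interval tends to zero in probability, uniformly over the intervals. Since $F$ is $C^2$ on the closed disc, It\^o's formula gives
\[
\frac d{dt}\E U(R_t,m_t)=\lambda\E U(R_t,m_t)+o(1),
\]
uniformly in $t$. As $U(0,1)=f(0)$ and $U\le m^2$, \eqref{eqn:control} follows.

By the usual stability estimate, $\E m_T^2$ is continuous under convergence in measure of the controls. We may therefore restrict the supremum to controls that are uniformly Lipschitz functions of the path of $B$ and satisfy $|\beta|\le\alpha K$ and $|\gamma|\le\alpha L$ for some $\alpha<1$. Fix such a control.

\emph{Step 2: the equation.} For $\omega=(\omega^1,\omega^2)\in\cW^1\times\cW^2$ and $t\ge t_0$, put
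\[
\bar m_t(\omega):=d_\epsilon(\omega^1_{t_0})\vee(\omega^2)^*_t.
\]
This functional is $1$-Lipschitz. Let $\bbQ$ be the law of
\[
dX^1_t=dW_t,\qquad dX_t^2=\mathbf 1_{\{t>t_0\}}\big(\eta\wedge\bar m_t(X)\big)\big(\beta_{t-t_0}\,dt+\gamma_{t-t_0}\,dW_t\big),
\]
where $W$ is scalar and the controls are evaluated at $X^1_{t_0+\cdot}-X^1_{t_0}$. We pad the diffusion matrix with zero columns. For all sufficiently small $\eta>0$, independently of $\epsilon$, Assumption \ref{asmp:lip} holds with constants $K$ and $L$. Hence $C(\bbQ)\le(1+L^2\eta^2)\Cp$.

Given $\cF^X_{t_0}$, the conditional $L^2$ norm of $\bar m_1(X)$ is $g(y)$, where $y=d_\epsilon(X^1_{t_0})$ and $g$ does not depend on $\epsilon$. We have $g(0)=0$, and $g$ is Lipschitz by $L^2$ stability in the parameter $y$. Moreover, $X^2_{t_0+\cdot}=yR$ until $ym$ reaches $\eta$. By Fatou's lemma,
\begin{equation}\label{eqn:slope}
\liminf_{y\downarrow0}g(y)/y\ge\Vert m_T\Vert_2.
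\end{equation}

\emph{Step 3: linearization.} Let $\bbP_\delta$ be obtained by adding the drift $\delta/t_0$ to $X^1$ on $[0,t_0]$. Then $\cH(\bbP_\delta|\bbQ)=\delta^2/(2t_0)$. Choose bicausal couplings $(X,Y)$ of $\bbP_\delta$ and $\bbQ$ with $\Phi\le C(\bbQ)\delta^2/(2t_0)+\delta^3$. Put $\xi_\delta:=X^1_{t_0}$, $\xi:=Y^1_{t_0}$ and $G:=g\circ d_\epsilon$.

By bicausality, the conditional $L^2$ norms of $\bar m_1(X)$ and $\bar m_1(Y)$, given the joint past at time $t_0$, are $G(\xi_\delta)$ and $G(\xi)$. The conditional triangle inequality and \eqref{eqn:doob} give
\[
\Vert G(\xi_\delta)-G(\xi)\Vert_2\le\Vert\bar m_1(X)-\bar m_1(Y)\Vert_2\le\sqrt{5\Phi}.
\]
Here $\xi$ is Gaussian, $\xi_\delta$ has the law of $\xi+\delta$, and $\Vert\xi_\delta-\xi\Vert_2=O(\delta)$. Lemma \ref{lem:first}, with $\psi=\operatorname{sgn}G'$, yields
\[
(\E|G'(\xi)|)^2\le\frac{5C(\bbQ)}{2t_0}.
\]
The integral of $|G'|$ over each interval $[j\epsilon,(j+1)\epsilon]$ is at least $g(\epsilon)$. Lower Riemann sums for the Gaussian density and \eqref{eqn:slope} then give $\liminf_{\epsilon\downarrow0}\E|G'(\xi)|\ge\Vert m_T\Vert_2$. Let $\epsilon\downarrow0$, then $\eta\downarrow0$, and optimize over the control. By \eqref{eqn:control},
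\[
\Cp\ge\frac25\,t_0\,e^{\lambda-3}\ge\frac{e^\lambda}{51\lambda}\ge\frac{\fe(\lambda)}{51}.\qedhere
\]
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:iff}

\subsection{Quadratic variation}
\citet[Corollary 3.1]{BL} show that the AQTCI gives the quadratic variation a finite exponential moment. In fact, it makes the quadratic variation bounded.

\begin{thm}\label{thm:qv}
Let $\bbQ\in\SM_2$, and write $d[X]_t=a_t\,dt$ for the canonical process $X$. Then
\[
\int_0^1|a_t|_{\op}\,dt\le\frac{C(\bbQ)}2\qquad\bbQ\text{-a.s.}
\]
\end{thm}

\begin{rmk}
Equality holds for Wiener measure. The Laplace bound that opens the proof is essentially \citet[Proposition 4.1]{BL}.
\end{rmk}

\begin{proof}
Assume that $C:=C(\bbQ)<\infty$, and let $c_0$ be the $L^2(\bbQ)$ norm of the total variation of the drift. Let $h$ be progressive with $|h|\le1$, and put $\xi:=\int_0^1h\cdot dX$. If $\cH(\bbP|\bbQ)<\infty$, then $\bbP\in\SM_2$, and the total variation of its drift has $L^2(\bbP)$ norm at most $c_0+\AW_{sm}(\bbP,\bbQ)$. Hence $\E^\bbP\xi\le c_0+\sqrt{C\cH(\bbP|\bbQ)}$. For $\ell>0$, take $d\bbP$ proportional to $e^{\ell\xi}\mathbf 1_{\{|\xi|\le j\}}d\bbQ$. Then
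\[
\log\E^\bbQ\big[e^{\ell\xi}\mathbf 1_{\{|\xi|\le j\}}\big]=\ell\,\E^\bbP\xi-\cH(\bbP|\bbQ)\le\ell c_0+C\ell^2/4,
\]
and we may let $j\to\infty$.

Let $e_t$ be a progressive unit eigenvector of $a_t$ for its largest eigenvalue. Put $Z:=\int_0^\cdot e\cdot dX$, so that $[Z]_1=\int_0^1|a_t|_{\op}dt$. Given a partition $(t_i)$, apply the preceding bound with $h=\pm e$ on each interval, and average over all deterministic choices of signs. This gives
\[
\E^\bbQ\prod_i\cosh\big(\ell(Z_{t_i}-Z_{t_{i-1}})\big)\le\exp(\ell c_0+C\ell^2/4).
\]
As the mesh tends to zero, the product converges in probability to $\exp(\ell^2[Z]_1/2)$. By Fatou's lemma, $\E^\bbQ\exp(\ell^2[Z]_1/2)\le\exp(\ell c_0+C\ell^2/4)$. Letting $\ell\to\infty$ shows that $[Z]_1\le C/2$ almost surely.
\end{proof}

\subsection{Lipschitz coefficients and tensorization}

\begin{cor}\label{cor:iff}
Suppose that Assumption \ref{asmp:lip} holds, and let $\bbQ=\mu^{\sigma,b}$. Define
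\[
\Sigma:=\Big\Vert\int_0^1|\sigma(t,\cdot)|_{\op}^2\,dt\Big\Vert_{L^\infty(\bbQ)},\qquad\overline\Sigma:=\int_0^1\big\Vert|\sigma(t,\cdot)|_{\op}\big\Vert^2_{L^\infty(\bbQ)}dt.
\]
\begin{enumerate}
\item The law $\bbQ$ satisfies the AQTCI if and only if $\Sigma<\infty$. More precisely, $2\Sigma\le C(\bbQ)\le2c(K,L)\Sigma$, with $c(K,L)$ as in \eqref{eqn:crude}.
\item The AQTCI tensorizes with a dimension-free constant if and only if $\overline\Sigma<\infty$. More precisely,
\[
2\overline\Sigma\le\sup_NC(\bbQ^{\otimes N})\le15e^{\lambda_*}\overline\Sigma.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In part 1, the lower bound is Theorem \ref{thm:qv}. The upper bound follows from \eqref{eqn:crude}, because $\bbP\ll\bbQ$ gives $(\int_0^1|v|)^2\le\Sigma\int_0^1|u|^2$ almost surely.

In part 2, the upper bound follows from Proposition \ref{prop:upper}. For the lower bound, let $X^1,X^2,\dots$ be independent with law $\bbQ$. Theorem \ref{thm:qv} gives
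\[
2\,\E\int_0^1\max_{i\le N}|\sigma(t,X^i)|^2_{\op}\,dt\le C(\bbQ^{\otimes N}).
\]
For each $t$, the maximum increases almost surely to the essential supremum. Monotone convergence completes the proof.
\end{proof}

\begin{exam}
Let $n=1$ and $b=0$. Choose disjoint intervals $I_j\subset(1/2,1]$ of length $4^{-j}$, for $j\ge1$, and put
\[
\sigma(t,\omega):=\mathbf 1_{[0,1/2]}(t)+\sum_{j\ge1}\mathbf 1_{I_j}(t)\big(2^j-|\omega_{1/2}-8^j|\big)^+.
\]
This coefficient is $1$-Lipschitz and unbounded. For each $\omega$, at most one index $j$ contributes, so $\Sigma\le3/2$. On the other hand, $X_{1/2}$ has full support, so $\overline\Sigma=\infty$. Thus $\mu^{\sigma,0}$ satisfies the AQTCI, but the constants of its tensor powers are unbounded.
\end{exam}

\section{Adapted QTCI beyond Lipschitz coefficients}\label{sec:rough}

Throughout this section we make the following assumption.

\begin{asmp}\label{asmp:ell}
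The coefficients have the form $b(\omega_t)$ and $\sigma(\omega_t)$, where $b$ and $\sigma$ are bounded Borel functions on $\R^n$. The matrix $\sigma$ is symmetric and $\sigma\ge\sigma_0I$ for some $\sigma_0>0$.
\end{asmp}

Symmetry is no restriction, since the law depends only on $b$ and $\sigma\sigma^\top$. Derivatives are taken in the sense of distributions.

\subsection{A Kato condition}
A measure $\nu$ on $\R^n$ is of \emph{Kato class} if
\begin{equation}\label{eqn:kato}
\lim_{h\downarrow0}\ \sup_{x\in\R^n}\int_0^h\int_{\R^n}t^{-n/2}e^{-|x-y|^2/t}\,\nu(dy)\,dt=0.
\end{equation}
For $n=1$, this is equivalent to $\sup_x\nu([x,x+1])<\infty$. \citet{AP} used a Kato condition on $|Db|$ to differentiate stochastic flows with additive noise.

\begin{thm}\label{thm:kato}
Suppose that $b\in BV_{\mathrm{loc}}$, that $\sigma\in W^{1,2}_{\mathrm{loc}}$, and that $\nu:=|Db|+|\nabla\sigma|^2dx$ is of Kato class. Then \eqref{eqn:sde} has a unique weak solution, and $\mu^{\sigma,b}$ satisfies the AQTCI.
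\end{thm}

\begin{rmk}
By H\"older's inequality, the hypothesis holds if $|\nabla b|+|\nabla\sigma|^2\in L^p+L^\infty$ with $p\ge1$ and $p>n/2$. Surface measure on a hyperplane is also of Kato class. So $b$ may jump across finitely many hyperplanes, as rank-based drifts do.
\end{rmk}

We first treat smooth coefficients. For two processes $X$ and $Y$, define the pseudometric
\[
\varrho(X,Y)^2:=\E\Big(\int_0^1|b(X_t)-b(Y_t)|dt\Big)^2+\E\int_0^1|\sigma(X_t)-\sigma(Y_t)|^2dt.
\]
The difficulty is that the drift $v$ may steer $X$ towards the singularities of the coefficients. We avoid it by inserting $v$ one time step at a time, as in the coupling arguments of \citet{Mar} and \citet{DGW}.

\begin{lem}\label{lem:smooth}
Let $b,\sigma\in C_b^\infty$, put $q:=|\nabla b|+|\nabla\sigma|^2$, and let $Y^x$ be the solution started at $x$. Suppose that $\sup_x\E\int_0^{1/\ell}q(Y_t^x)\,dt\le1/25$ for some integer $\ell\ge1$. Then the synchronous coupling satisfies $\varrho(X,Y)\le2^\ell\int_0^1w(t)\,dt$.
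\end{lem}

\begin{proof}
Put $h:=1/\ell$, $k:=1/25$ and $q_t:=q(Y^x_t)$. The derivative $D:=\partial_eY^x$ in a direction $e$ solves
\[
dD=\nabla b(Y^x)D\,dt+\nabla\sigma(Y^x)[D]\,dW,\qquad D_0=e,
\]
and $D^*_1\in L^2$. If $G\ge0$ is continuous, adapted and nondecreasing, then
\begin{equation}\label{eqn:garsia}
\E\Big[\int_t^hG_sq_s\,ds\,\Big|\,\cF_t\Big]=\E\Big[G_t\int_t^hq_r\,dr+\int_t^h\Big(\int_s^hq_r\,dr\Big)dG_s\,\Big|\,\cF_t\Big]\le k\,\E[G_h|\cF_t],
\end{equation}
by optional projection and the Markov property. With $G=(D^*)^2$, this bounds the expected quadratic variation of $D$ on $[0,h]$ by $k\Vert D_h^*\Vert_2^2$. The variation of the drift of $D$ on $[0,h]$ is at most $A:=\int_0^hD_t^*q_t\,dt$. As in Garsia's lemma, \eqref{eqn:garsia} gives
\[
\E A^2=2\E\int_0^hD_t^*q_t\int_t^hD_s^*q_s\,ds\,dt\le2k\,\E[AD^*_h],\qquad\text{so}\qquad\Vert A\Vert_2\le2k\Vert D_h^*\Vert_2.
\]
By Doob's inequality, $\Vert D_h^*\Vert_2\le|e|+(2k+2\sqrt k)\Vert D_h^*\Vert_2$, whence $\Vert D^*_h\Vert_2\le2|e|$. The norm $(\E|V^D|_{\onevar}^2+\E\tr[M^D])^{1/2}$ on $[0,h]$ is therefore at most $2(2k+\sqrt k)|e|\le|e|$. By the Markov property, the same norm on $[0,1]$ is at most $\sum_{j<\ell}2^j|e|\le2^\ell|e|$. Integrating along a segment, we obtain
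\begin{equation}\label{eqn:flow}
\varrho(Y^x,Y^{x'})\le2^\ell|x-x'|.
\end{equation}

Now let $t_j:=j/N$ and $\xi_j:=\int_{t_{j-1}}^{t_j}v_t\,dt$. Let $Z^j$ solve \eqref{eqn:sde}, driven by $W$, with additional jumps $\xi_1,\dots,\xi_j$ at the times $t_1,\dots,t_j$. Thus $Z^0=Y$. The processes $Z^j$ and $Z^{j-1}$ agree before $t_j$. From then on, both solve the unperturbed equation, with $\cF_{t_j}$-measurable initial values that differ by $\xi_j$. Applying \eqref{eqn:flow} conditionally on $\cF_{t_j}$ and summing gives
\[
\varrho(Z^N,Y)\le2^\ell\sum_j\Vert\xi_j\Vert_2\le2^\ell\int_0^1w(t)\,dt.
\]
Finally, $\sup_t|\int_0^tv-\sum_{t_j\le t}\xi_j|^2\le N^{-1}\int_0^1|v|^2$. Since the coefficients are Lipschitz, Gronwall's lemma gives $\varrho(Z^N,X)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kato}]
Restricting \eqref{eqn:kato} to $t\in[r^2/2,r^2]$ shows that $\sup_xr^{2-n}\nu(B_r(x))\to0$ as $r\downarrow0$. By Poincar\'e's inequality, $\sigma$, and hence $\sigma^2$, has vanishing mean oscillation. A uniformly elliptic equation with bounded coefficients has a weak solution \citep[Section 2.6]{Kry80}. The solution is unique in law if the diffusion matrix has vanishing mean oscillation \citep{Kry07}.

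Let $b_k:=b*\varphi_k$ and $\sigma_k:=\sigma*\varphi_k$ be mollifications. They satisfy Assumption \ref{asmp:ell} uniformly in $k$, and
\[
q_k:=|\nabla b_k|+|\nabla\sigma_k|^2\le\nu*\varphi_k.
\]
So the measures $q_k\,dx$ satisfy \eqref{eqn:kato} uniformly in $k$. Let $\widehat\E^k_x$ denote expectation for the diffusion with generator $\frac12\operatorname{div}(\sigma_k^2\nabla)$, started at $x$. By \citet{Aro}, its transition density is at most $ct^{-n/2}e^{-|x-y|^2/(ct)}$, where $c$ depends only on $n$ and the ellipticity bounds. Writing $A_h:=\int_0^h(1+q_k(X_t))\,dt$, we conclude that
\[
\eta(h):=\sup_{k,x}\widehat\E^k_xA_h\to0\qquad\text{as }h\downarrow0.
\]
The Markov property gives Khasminskii's bound $\widehat\E^k_xA_h^j\le j!\,\eta(h)^j$.

On $[0,h]$, the law of the diffusion with coefficients $(b_k,\sigma_k)$ has a Girsanov density $Z$ with respect to this one. The Girsanov integrand is $g=\sigma_k^{-1}(b_k-\frac12\operatorname{div}\sigma_k^2)$, and $|g|^2\le c'(1+q_k)$. For small $h$, the Cauchy--Schwarz inequality gives
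\[
\widehat\E^k_xZ^2\le\big(\widehat\E^k_xe^{6c'A_h}\big)^{1/2}\le\big(1-6c'\eta(h)\big)^{-1/2}\le2,\qquad\text{and so}\qquad\widehat\E^k_x[ZA_h]\le2\eta(h).
\]
Hence Lemma \ref{lem:smooth} applies to every $(b_k,\sigma_k)$ with the same $\ell$. Lemma \ref{lem:limit} transfers the resulting estimate to $(b,\sigma)$.
\end{proof}

\subsection{Scalar SDEs}
For $n=1$, Assumption \ref{asmp:ell} alone implies that \eqref{eqn:sde} has a unique weak solution, which is a strong Markov process \citep[Chapters 6 and 7]{SV}.

\begin{thm}\label{thm:scalar}
Let $n=1$. Then $\mu^{\sigma,b}$ satisfies the AQTCI if and only if $b\in BV_{\mathrm{loc}}$, $\sigma\in W^{1,2}_{\mathrm{loc}}$ and
\[
\sup_{x\in\R}\Big(|Db|([x,x+1])+\int_x^{x+1}|\sigma'(y)|^2dy\Big)<\infty.
\]
\end{thm}

\begin{rmk}
No H\"older exponent below one suffices: take $\sigma=1$ and a compactly supported H\"older drift of unbounded variation. For such a drift, the scale function is bi-Lipschitz and transforms the equation into one covered by \eqref{eqn:BL}. So the adapted inequality for the uniform norm still holds, and the semimartingale AQTCI is strictly stronger.
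\end{rmk}

\begin{proof}
Sufficiency is Theorem \ref{thm:kato}. Conversely, let $Y\sim\bbQ:=\mu^{\sigma,b}$, suppose that $C(\bbQ)<\infty$, and fix $x_0\in\R$. Below, $c$ denotes positive constants that do not depend on $x_0$.

We use two standard properties. First, Tanaka's formula bounds the expected local times of $Y$ uniformly, so
\begin{equation}\label{eqn:occ}
\sup_x\E_x\int_0^1|\psi(Y_t)|\,dt\le c\Vert\psi\Vert_{L^1(\R)}.
\end{equation}
Second, $Y-x$ stays in a given tube around a given path of $\cW^1$ with a probability that is bounded below, uniformly in the starting point $x$ \citep[Section I.8]{Bass}.

\emph{Step 1: a local perturbation.} By the tube estimate, there is $g\in C_c^\infty((x_0-1,x_0+1))$ such that $G:=g(Y_{1/2})$ has $\E G^2=1$. Put
\[
T_y:=\int_{1/2}^1\mathbf 1_{\{Y_t>y\}}dt,\qquad S:=T_{x_0}-\E[T_{x_0}|\cF^Y_{1/2}],\qquad p(y):=\E[G^2ST_y].
\]
By \eqref{eqn:occ} and the Markov property, $p$ is $c$-Lipschitz. On $\{G\neq0\}$, the events $\{T_{x_0}\ge3/8\}$ and $\{T_{x_0}\le1/8\}$ both have conditional probability at least $1/c$ given $\cF^Y_{1/2}$, again by the tube estimate. Hence $p(x_0)=\E[G^2S^2]\ge1/c$. It follows that $1/c\le p\le1$ on an interval $I$ centered at $x_0$, whose length does not depend on $x_0$.

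For small $\delta>0$, let $d\bbP_\delta:=(1+\delta GS)\,d\bbQ$. Then $\cH(\bbP_\delta|\bbQ)\le\delta^2\E[G^2S^2]\le\delta^2$, and the two laws have the same marginal at time $1/2$. Choose bicausal couplings $(X,Y)$ of $\bbP_\delta$ and $\bbQ$ with $\Phi\le c\delta^2$. By \eqref{eqn:doob}, \eqref{eqn:girsanov} and the identity \eqref{eqn:bracket},
\begin{equation}\label{eqn:small}
\Vert\Delta_1^*\Vert_2+\varrho(X,Y)\le c\delta.
\end{equation}
Define
\[
\Lambda_\delta(\psi):=\delta^{-1}\E\Big[G\int_{1/2}^1\psi(Y_t)\Delta_t\,dt\Big].
\]
By \eqref{eqn:occ} and \eqref{eqn:small}, $|\Lambda_\delta(\psi)|\le c\Vert\psi\Vert_{L^2(\R)}$.

\emph{Step 2: an integration by parts.} Let $h\in\{1,b,\sigma\}$, and let $\phi$ be smooth with $\phi'$ compactly supported. We claim that, as $\delta\downarrow0$,
\begin{equation}\label{eqn:ibp}
\E\Big[G^2S\int_{1/2}^1(\phi h)(Y_t)\,dt\Big]=\Lambda_\delta(\phi'h)+\delta^{-1}\E\Big[G\int_{1/2}^1\phi(Y_t)\big(h(X_t)-h(Y_t)\big)dt\Big]+o(1).
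\end{equation}
By the definition of $\bbP_\delta$, the left side equals
\[
\delta^{-1}\E\int_{1/2}^1\big(g(X_{1/2})(\phi h)(X_t)-g(Y_{1/2})(\phi h)(Y_t)\big)dt.
\]
With $R_t:=g(X_{1/2})\phi(X_t)-g(Y_{1/2})\phi(Y_t)$, the integrand is
\[
G\phi(Y_t)\big(h(X_t)-h(Y_t)\big)+R_t\big(h(X_t)-h(Y_t)\big)+R_th(Y_t).
\]
The first term appears in \eqref{eqn:ibp}. The second contributes $o(1)$, because $R=O(\delta)$ and $h(X)-h(Y)\to0$ in $L^2$. For the third, Taylor's formula gives
\[
R_t=G\phi'(Y_t)\Delta_t+g'(Y_{1/2})\phi(Y_t)\Delta_{1/2}+O\big((\Delta^*_1)^2\big).
\]
The first summand contributes $\Lambda_\delta(\phi'h)$, and the remainder contributes $O(\delta)$. By bicausality and the Markov property, the middle summand contributes $\delta^{-1}\E[\chi(Y_{1/2})\Delta_{1/2}]$ for a fixed bounded function $\chi$. This tends to zero by Lemma \ref{lem:first} with $a=0$. The claim follows.

\emph{Step 3: conclusion.} Take $h=1$ and $\phi(x)=\int_{-\infty}^x\psi$, with $\psi\in C_c^\infty$. By Fubini's theorem, \eqref{eqn:ibp} says that $\Lambda_\delta(\psi)\to\int\psi p\,dy$. The uniform bound on $\Lambda_\delta$ extends this to all compactly supported $\psi\in L^2$.

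Now take $\phi\in C_c^\infty(I)$ and $h=b$ or $h=\sigma$. The left side of \eqref{eqn:ibp} is at most $c\Vert\phi\Vert_{L^1}$ in absolute value. By \eqref{eqn:occ} and \eqref{eqn:small}, the second term on the right is bounded by $c\Vert\phi\Vert_{L^\infty}$ if $h=b$, and by $c\Vert\phi\Vert_{L^2}$ if $h=\sigma$. Letting $\delta\downarrow0$, we get
\[
\Big|\int_I\phi'\,bp\,dy\Big|\le c\Vert\phi\Vert_{L^\infty},\qquad\Big|\int_I\phi'\,\sigma p\,dy\Big|\le c\Vert\phi\Vert_{L^2}.
\]
So $bp\in BV(I)$ and $\sigma p\in W^{1,2}(I)$, with norms at most $c$. Since $1/p$ is bounded by $c$ and $c$-Lipschitz on $I$, the same holds for $b$ and $\sigma$. As $x_0$ was arbitrary, the proof is complete.
\end{proof}

\appendix
\section{}\label{sec:app}

\subsection{Couplings to first order}

\begin{lem}\label{lem:first}
For $\delta>0$, let $(\xi,\xi_\delta)$ be a pair of real random variables. Suppose that $\xi$ has a fixed law $\nu$, that $\xi_\delta$ has the law of $\xi+a\delta$, and that $\Vert\xi_\delta-\xi\Vert_2=O(\delta)$. If $\psi$ is bounded and Borel, and $G$ is Lipschitz and differentiable $\nu$-almost everywhere, then
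\[
\delta^{-1}\E\big[\psi(\xi)\big(G(\xi_\delta)-G(\xi)\big)\big]\to a\,\E[\psi(\xi)G'(\xi)]\qquad\text{as }\delta\downarrow0.
\]
\end{lem}

\begin{proof}
First let $G(x)=x$ and $\psi\in C_c^\infty$, with primitive $\Psi$. Expanding both sides of $\E\Psi(\xi_\delta)=\E\Psi(\xi+a\delta)$ around $\xi$ gives
\[
\E[\psi(\xi)(\xi_\delta-\xi)]=a\delta\,\E\psi(\xi)+O(\delta^2).
\]
The limit extends to all $\psi\in L^2(\nu)$ by density. For general $G$, write $G(\xi_\delta)-G(\xi)=(G'(\xi)+r_\delta)(\xi_\delta-\xi)$. The variables $r_\delta$ are uniformly bounded. They tend to zero in probability, because the law of $\xi$ is fixed. So their contribution is $o(1)$, and we apply the first case to $\psi G'$.
\end{proof}

\subsection{The optimal profile}

\begin{lem}\label{lem:profile}
Let $L>0$. Then \eqref{eqn:lambdastar} has a unique solution $\lambda_*>2K+2L^2$, and there is a profile with $\cL f=\lambda_*f$. Moreover, $\theta^2L^2/2\le\lambda_*\le2K+\theta^2L^2/2$.
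\end{lem}

\begin{proof}
Put $k:=2K/L^2$, $\mu:=2\lambda/L^2$, $r_0:=k/\mu$ and $\bar y(r):=\mu r/(1+kr)$. Then $y_0=\bar y(r_0)$, and the equation reads
\begin{equation}\label{eqn:shoot}
r_0+\int_{y_0}^2\frac{dy}{\mu-ky-y^2}=1.
\end{equation}
The conditions $\mu>2k+4$ and $y_0<2$ define the interval $(2k+4,\infty)$ if $k\le2$, and the nonempty interval $(2k+4,2k^2/(k-2))$ if $k>2$. On this interval, the left side of \eqref{eqn:shoot} is continuous and strictly decreasing in $\mu$. It tends to $\infty$ at the left end and to a limit below $1/2$ at the right end. So there is a unique root, which we now fix.

Let $y=\bar y$ on $[0,r_0]$, and let $y$ solve $y'=\mu-ky-y^2$ on $[r_0,1]$ with $y(r_0)=y_0$. By \eqref{eqn:shoot}, $y$ increases from $y(0)=0$ to $y(1)=2$. We compute
\[
\bar y'-(\mu-k\bar y-\bar y^2)=\frac{\mu r(\mu r-k)}{(1+kr)^2}.
\]
This shows that $y\in C^1$ and that $y'+y^2+ky\le\mu$ on $[0,r_0]$. By comparison, it also shows that $y\le\bar y$ on $[r_0,1]$, that is, $y/r+ky\le\mu$ there. Hence
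\[
ky+\max\{y'+y^2,\,y/r\}=\mu\qquad\text{on }(0,1],
\]
and $f(r):=\exp(-\int_r^1y)$ is the required profile.

Since $y'+y^2\le\mu$, comparison gives $2=y(1)\le\sqrt\mu\tanh\sqrt\mu$, so $\mu\ge\theta^2$. Next put $\alpha:=\sqrt{\mu-2k}$. We have $y(r_0)=(\mu-ky_0)r_0\ge\alpha^2r_0\ge\alpha\tanh(\alpha r_0)$, and $y'+y^2\ge\alpha^2$ on $[r_0,1]$. So $2=y(1)\ge\alpha\tanh\alpha$, and $\mu\le2k+\theta^2$.
\end{proof}

\subsection{Approximation of the coefficients}

\begin{lem}\label{lem:limit}
Let $(b,\sigma)$ satisfy Assumption \ref{asmp:ell}, with unique weak solution $\bbQ$. Let $(b_k,\sigma_k)$ be mollifications converging almost everywhere to $(b,\sigma)$, with laws $\bbQ_k$ and pseudometrics $\varrho_k$. Suppose that there is a constant $A$ such that, for all $k$ and $\bbP'$, the synchronous coupling of $\bbP'$ and $\bbQ_k$ satisfies $\varrho_k^2\le A\,\cH(\bbP'|\bbQ_k)$. Then $C(\bbQ)\le(\sqrt A+\sqrt2\Vert\sigma\Vert_{\op,\infty})^2$.
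\end{lem}

\begin{proof}
Let $\cB(X):=\int_0^\cdot\sigma^{-1}(X_t)(dX_t-b(X_t)dt)$ be the driving noise under $\bbQ$, and put
\[
\Xi(X):=\big(X,\cB(X),b(X_\cdot),\sigma(X_\cdot)\big)\in\cW^n\times\cW^n\times L^2(dt)\times L^2(dt).
\]
Define $\cB_k$ and $\Xi_k$ in the same way. The law of $\Xi_k$ under $\bbQ_k$ converges to that of $\Xi$ under $\bbQ$, by the argument of \citet[Section 2.6]{Kry80}. Indeed, the first two components are tight, so along a subsequence we may assume that they converge almost surely. Krylov's estimate $\E\int_0^1|g(X_t)|dt\le c\Vert g\Vert_{L^{n+1}}$ holds uniformly in $k$ and passes to the limit. It gives convergence in probability of the last two components. The limit then solves \eqref{eqn:sde}, and weak uniqueness identifies its law.

Let $H:=\cH(\bbP|\bbQ)<\infty$. By Skorokhod's theorem, there are $\xi_k\sim\bbQ_k$ and $\xi\sim\bbQ$ with $\Xi_k(\xi_k)\to\Xi(\xi)$ almost surely. Reweight the probability space by $\frac{d\bbP}{d\bbQ}(\xi)$, and let $\bbP_k$ be the new law of $\xi_k$. The data processing inequality gives $\cH(\bbP_k|\bbQ_k)\le H$. Also, the law of $\Xi_k$ under $\bbP_k$ converges to that of $\Xi$ under $\bbP$.

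Let $(X^k,Y^k)$ be the synchronous coupling of $\bbP_k$ and $\bbQ_k$. Along a subsequence, $(\Xi_k(X^k),\Xi_k(Y^k))$ converges in law to $(\Xi(X),\Xi(Y))$ for some coupling $(X,Y)$ of $\bbP$ and $\bbQ$. In particular, $\varrho(X,Y)^2\le AH$. Independence of increments from the past passes to the limit, so $W:=\cB(Y)$ is a Brownian motion in the joint filtration. By lower semicontinuity of the Cameron--Martin norm,
\[
\cB(X)=W+\int_0^\cdot\tilde u_t\,dt,\qquad\E\int_0^1|\tilde u_t|^2dt\le2H.
\]

It remains to identify $\tilde u$. We use the minimality of the drift of \citet{Fol}. By \eqref{eqn:girsanov}, the drift $u$ of $\cB(X)$ in the filtration $\cF^X$ satisfies $\E\int_0^1|u|^2=2H$. This drift is the projection of $\tilde u$ onto the $\cF^X$-progressive processes. Hence
\[
\E\int_0^1|\tilde u_t-u_t|^2dt=\E\int_0^1|\tilde u_t|^2dt-\E\int_0^1|u_t|^2dt\le0.
\]
So $(X,Y)$ is a synchronous coupling. It is therefore bicausal, and $\sqrt\Phi\le\varrho(X,Y)+\Vert\sigma\Vert_{\op,\infty}\sqrt{2H}$.
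\end{proof}

\end{document}
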